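\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\op}[1]{\mbox{\textit{#1}}}
\newcommand{\wrap}{\op{wrap}}

\title{Gift Wrapping on a Navigation Pile:\\
Simpler Space-Time Trade-Offs for Sorting and Convex Hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a random-access machine has $N$ read-only input elements, a
write-only output stream, and $O(S)$ bits of workspace, where $S\ge\lg N$.
For this machine, Darwish, Elmasry, and Katajainen gave a monotone priority
queue with $O(1)$-time \op{minimum} and \op{insert} and $O(N/S+\lg S)$-time
\op{extract}. They used it to sort and to compute planar convex hulls in
$O(N^2/S+N\lg S)$ time. We give a short, self-contained proof of these
worst-case bounds. The main simplification is in the convex-hull algorithm,
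which becomes gift wrapping on a single tree of approximate pointers.
It needs no sorting, no slabs, no marking of points, and no rank-select
structure.
\end{abstract}

\section{Introduction}

\subsection{Problem Area}
When the input cannot be overwritten, the time needed to solve a problem
depends on how much can be remembered about it. For sorting, Beame~\cite{Bea91}
proved that the space-time product is $\Omega(N^2)$. Pagter and
Rauhe~\cite{PR98} matched this by sorting in $O(N^2/S+N\lg S)$ time with
$O(S)$ bits. Here and below, $\lg x$ means $\log_2\max\{2,x\}$.

For planar convex hulls, Chan and Chen~\cite{CC07} obtained the running time
$O((N^2/S)\lg N+N\lg S)$. Darwish, Elmasry, and Katajainen~\cite{DEK15},
extending the conference papers \cite{AEK13,DE14}, simplified the
Pagter-Rauhe structure into the \emph{adjustable navigation pile}. By
augmenting the pile, they also removed the extra logarithm for convex hulls.
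Later work relies on their algorithm \cite{BKM18,KMRRSS}, and we know of no
other proof of its bound.

\subsection{Model of Computation}
We work in the model of~\cite{DEK15}. The input is a read-only array with
random access, and printed output cannot be read again. The workspace is that
of a word RAM whose words have at least $\lceil\lg N\rceil$ bits. A constant
number of words is taken to fit in $O(S)$ bits. Input elements are referred to
by their indices. Keys are only compared, and points are only subjected to
coordinate comparisons and right-turn tests. All algorithms are deterministic,
all time bounds are worst-case, and the recursion stack counts as workspace.

\subsection{Our Results}
For every $S\ge\lg N$, we prove the three bounds of~\cite{DEK15}: for priority
queues (Theorem~\ref{thm:queue}), for sorting (Theorem~\ref{thm:sort}), and for
convex hulls (Theorem~\ref{thm:hull}).

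The priority queue is theirs, with less bookkeeping. We drop the header, the
bits that mark empty nodes, and the case analysis in \op{extract}.

The convex-hull algorithm is new to our knowledge, and it replaces Sections~4
and~5 of~\cite{DEK15}. Every node of the pile points, approximately, to the
point where the tangent from its parent's point touches its own part of the
input. Such a point can be recovered by scanning any subset that contains it,
just as a minimum can. Thus the pile needs no augmentation. Moreover, these
points only move to the right, which bounds the running time.
Table~\ref{tab} compares the two algorithms.

\begin{table}[ht]
\centering\small
\caption{Ingredients of the two $O(N^2/S+N\lg S)$-time convex-hull algorithms.}
\label{tab}
\smallskip
\begin{tabular}{|l|l|l|}
\hline
 & \cite{DEK15} & this paper\\
\hline
method & sorting, Graham's scan, pruning & gift wrapping\\
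rounds & one per slab of $S$ points & one\\
piles & three, one of them augmented & one\\
fields per node & four & one\\
auxiliary bit vectors & three, one with rank and select & none\\
\hline
\end{tabular}
\end{table}

\subsection{Related Techniques}
Storing more precise pointers at higher nodes is the idea of Pagter and
Rauhe~\cite{PR98}. We use it in the form given in \cite{AEK13,DEK15}, from where
we also take the buffering of insertions. Gift wrapping is due to
Jarvis~\cite{Jar73}. Running it on groups of points, with one tangent per group,
is the idea of Chan's algorithm~\cite{Cha96}, and it is a familiar observation
in that setting that the tangents only move forward. Our tree of tangents is
similar in spirit to kinetic heaps and tournaments~\cite{BGH99}. Recomputing
the contents of a stack to save space is the theme of~\cite{BKLSS15}.

\section{Memory-Adjustable Priority Queues}

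\subsection{Assumptions}\label{sec:assume}
The queue holds elements of a read-only array $A[0\,.\,.\,N-1]$, and ties are
broken by index. The assumptions are those of \cite[Section~2.1]{DEK15}:
\begin{enumerate}
\item The value of $N$ is given.
\item An extraction removes the current minimum, and an inserted element is
larger than the \emph{latest output}, that is, the element extracted last
($-\infty$ at the start).
\item The elements are inserted in the order $A[0],A[1],\ldots$, possibly with
extractions in between.
\end{enumerate}
Hence, after $m$ insertions, $A[i]$ is in the queue exactly when $i<m$ and
$A[i]$ exceeds the latest output. This can be tested in constant time.

\subsection{The Pile}\label{sec:pile}
Let $2^H$ be the largest power of two not exceeding $\min\{S,N/\lg N\}$, and
let $b$ be the smallest power of two with $b2^H\ge N$. These parameters are
computed once, in $O(\lg N)$ time. They satisfy
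\[
 H\le \lg N\le b<2N/2^H<4\max\{N/S,\lg N\}.
\]
If $N/S<\lg N$, then $\lg N=O(\lg S)$. Therefore
\[
 b=O(N/S+\lg S),
\]
and we shall express all running times in terms of $b$.

The pile is an implicit complete binary tree of height $H$. The node $v$ with
number $i\ge0$ at height $h$ has the \emph{range}
$X_v=\{j: 0\le j<N,\ \lfloor j/(b2^h)\rfloor=i\}$.
The range of a leaf is called a \emph{bucket}. We cut $X_v$ into consecutive
\emph{quantiles} of
\[
 b_h=\lceil b/2^h\rceil
\]
positions each, the last one possibly shorter. There are at most $4^h$
quantiles. The node stores a $2h$-bit \emph{pointer}, which names one of them.
This quantile is the \emph{window} $W_v$; it is empty if no quantile has that
number. To \emph{point $v$ at} a position in $X_v$ is to store the number of
the quantile containing it. A leaf stores nothing, and its window is its bucket.

The pointer of $v$ begins at bit $(2h+4)2^{H-h}+2hi$ of a bit vector. The
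pointers of height $h$ then end where those of height $h-1$ begin, and all of
them fit in $4\cdot2^H\le4S$ bits. A pointer is read or written in constant time.

Let $U_v$ be the union of the windows of the children of $v$, or $X_v$ if $v$ is
a leaf. Both $W_v$ and $U_v$ are subsets of $X_v$ that can be scanned in
$O(b_h)$ time, and
\begin{equation}\label{eq:sum}
 \sum_{h=0}^{H}b_h\le 2b+H+1=O(b).
\end{equation}

\subsection{Operations}
Besides the pile, we store $m$, the indices of the minimum and of the latest
output, and a multiple $k$ of $b$ with $k\le m<k+b$. An element of the queue is
\emph{registered} if its index is below $k$. A node is \emph{correct} if its
window contains the smallest registered element of its range, whenever there is
one. Leaves are always correct. At the start $k=m=0$, so all nodes are correct
whatever bits the memory holds.

If the set of registered elements changes within one bucket, only the ancestors
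of that bucket can become incorrect. To \emph{repair} the bucket, visit these
ancestors bottom-up, and point each such node $v$ at the smallest registered
element in $U_v$, if any. This makes all nodes correct. By (\ref{eq:sum}), it
takes at most $Cb$ steps for some constant $C$. A repair can be suspended in
$O(1)$ words. We keep at most one repair pending, and all nodes are correct once
it has finished.

\begin{description}
\item[\op{minimum}:] Return the stored index.
\item[\op{insert}:] Increment $m$, update the minimum, and execute $C$ steps of
the pending repair, if any. If now $m=k+b$, that repair has finished, since it
has been given $Cb$ steps. In this case set $k\leftarrow m$, and let the repair
of the newly registered bucket become pending.
\item[\op{extract}:] Finish the pending repair. Make the minimum the latest
output, and repair its bucket. Find the new minimum among the queue elements in
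the window of the root and in positions $k,\ldots,m-1$.
\end{description}
The registered elements never change during a repair, so the operations are
correct. The first two take $O(1)$ time, and the third takes $O(b)$ time. We
have proved the following.

\begin{theorem}\label{thm:queue}
Under the assumptions of Section~\ref{sec:assume}, for every $S\ge\lg N$ there is
a priority queue that uses $O(S)$ bits and supports \op{minimum} and \op{insert}
in $O(1)$ time and \op{extract} in $O(N/S+\lg S)$ time.
\end{theorem}

A repair needs only a constant-time membership test. So, with $N$ additional
membership bits, arbitrary elements can be inserted and extracted in $O(b)$
time: regard all queue elements as registered, change one bit, repair one
bucket, and scan the window of the root.

\section{Sorting}
As in~\cite{DEK15}, insert all elements from left to right, and then print and
extract the minimum $N$ times. If $N$ is not given, count the elements first.
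The assumptions of Section~\ref{sec:assume} hold, which gives the next result.

\begin{theorem}\label{thm:sort}
For every $S\ge\lg N$, a read-only array of $N$ elements can be printed in
sorted order in $O(N^2/S+N\lg S)$ time using $O(S)$ bits.
\end{theorem}

\section{Convex Hulls}

\subsection{The Darwish-Elmasry-Katajainen Algorithm}
The algorithm of~\cite{DEK15} produces the points in sorted order, one slab of
$S$ points at a time. It runs Graham's scan on the slab and prunes the resulting
chain against the points farther right. The stack of the scan is kept in a pile.
Whether a point is still on that stack cannot be decided by a comparison, so
each point of the slab gets a mark bit. The augmentation of the pile serves to
find the mark bits that belong to a quantile. We avoid this task by keeping
tangents instead of a stack of points.

\subsection{Tangents}
We compute the upper hull from left to right. A second run, with the plane
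rotated by $180^\circ$ and with the first and last vertex not printed, completes
the hull in clockwise order.

From now on, ranges and windows are regarded as sets of points, so coincident
points count as one. We write $p<q$ if $p$ precedes $q$ lexicographically, and
say that $p$ is to the left of $q$. In the proofs we may assume that distinct
points have distinct $x$-coordinates: a sufficiently small shear
$(x,y)\mapsto(x+\varepsilon y,y)$ achieves this while preserving the order and
all turns. A \emph{vertex} of $X$ is a corner of its upper hull, that is, a point
$z\in X$ that lies strictly above the segment $aa'$ whenever $a,a'\in X$ and
$a<z<a'$. A vertex of a set is a vertex of every subset that contains it.

Let $\wrap(p,X)$ be the point $a\in X$ with $a>p$ that maximizes the slope of
$pa$, ties going to the rightmost point. If $X$ has no point to the right of $p$,
the value is $\infty$, a symbol larger than every point. We put
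$\wrap(\infty,X)=\infty$, and ignore $\infty$ as a member of $X$. One scan of $X$
computes $\wrap(p,X)$: for $p<a<a'$, the point $a$ is preferred to $a'$ exactly
when $p,a,a'$ make a right turn.

If $p$ is a vertex of $X\cup\{p\}$, then $\wrap(p,X)$ is the next vertex of that
set, or $\infty$ after the last one. This is the usual gift-wrapping step. Also,
since $\wrap$ is a maximum,
\begin{equation}\label{eq:window}
 W\subseteq X\ \text{ and }\ \wrap(p,X)\in W\cup\{\infty\}
 \quad\Longrightarrow\quad \wrap(p,W)=\wrap(p,X).
\end{equation}
So an approximate pointer to a tangent point suffices, once $p$ is known. We need
two more facts: a tangent can be tested locally, and it moves only forward.

\begin{lemma}\label{lem:geo}
\begin{enumerate}
\item[(a)] Let $q$ be a vertex of $X$ or $\infty$, and let $q'=\wrap(q,X)$. For
every point $p$, we have $\wrap(p,X)\le q$ if and only if $\wrap(p,\{q,q'\})=q$.
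\item[(b)] Let $z$ be a vertex of a set containing $Y\cup\{a\}$, and let $a<z$.
Then $\wrap(a,Y)\le\wrap(z,Y)$. If $z\in Y$, then $\wrap(a,Y)\le z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Both conditions fail if $q\le p$, and both hold if $p<q$ and $q'=\infty$.
Otherwise $p<q<q'<\infty$, and all of $X$ is on or below the line $qq'$.
If $p$ is strictly below this line, then $q$ is preferred to every point of $X$
to the right of $q$, and both conditions hold. If $p$ is on or above it, then
$q'$ is preferred to every $a\in X$ with $p<a\le q$, and both conditions fail.

(b) Let $y=\wrap(a,Y)$. Both claims are immediate if $y\le z$ or $y=\infty$.
Otherwise $a<z<y$, so the vertex $z$ is strictly above the line $ay$. The points
of $Y$ to the right of $a$ are on or below this line. Hence $z\notin Y$, and the
points of $Y$ between $z$ and $y$ are strictly below the segment $zy$. None of
them can be $\wrap(z,Y)$, so $\wrap(z,Y)\ge y$.
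\end{proof}

\subsection{Our Algorithm}
We use the pile of Section~\ref{sec:pile}. With each node $v$ we associate a
\emph{current point} $q_v$, which is not stored. We say that $v$ is \emph{in
order} if $q_v=\infty$, or if
\begin{itemize}
\item $q_v$ is a vertex of $X_v$ and lies in $W_v$, and
\item every child $c$ of $v$ is in order and has $q_c=\wrap(q_v,X_c)$.
\end{itemize}

To \emph{build} the pile for the leftmost input point $o$, define
$q_{\rm root}=\wrap(o,X_{\rm root})$, and define $q_c=\wrap(q_v,X_c)$ for every
child $c$ of every node $v$. Process the nodes level by level from the top,
pointing each at its current point if that is finite. To find $q_c$, start from
$o$, apply $\wrap$ to the windows of the proper ancestors of $c$ from the root
down, and finally apply it to $X_c$. This is correct by (\ref{eq:window}), and it
puts the root in order.

The algorithm is given in Figure~\ref{fig}. The call $\op{advance}(v,o,p)$ moves
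the current point of $v$ from the tangent through $o$ to the tangent through $p$,
unless it is already that far right. Its first round of recursive calls finds the
new point. The second round moves the children to the tangents from that point.

\begin{figure}[ht]
\hrule
\begin{tabbing}
00\quad\=\qquad\=\kill
\textbf{procedure} \op{upper-hull}\\
\> $o\leftarrow$ the leftmost point; print $o$; build the pile for $o$\\
\> \textbf{while} $(p\leftarrow\wrap(o,W_{\rm root}))\ne\infty$:\\
\>\> print $p$; $\op{advance}({\rm root},o,p)$; $o\leftarrow p$\\[1.5ex]
\textbf{procedure} $\op{advance}(v,o,p)$\\
1\> $q\leftarrow\wrap(o,W_v)$; $q'\leftarrow\wrap(q,U_v)$\\
2\> \textbf{if} $\wrap(p,\{q,q'\})=q$: \textbf{return} $o$\\
3\> \textbf{for} each child $c$ of $v$: $r_c\leftarrow\op{advance}(c,q,p)$\\
4\> $z\leftarrow\wrap(p,U_v)$\qquad // $q_v$ becomes $z$\\
5\> \textbf{if} $z\ne\infty$:\\
6\>\> point $v$ at $z$\\
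7\>\> \textbf{for} each child $c$ of $v$: $\op{advance}(c,r_c,z)$\\
8\> \textbf{return} $p$
\end{tabbing}
\hrule
\caption{Gift wrapping on a pile. At a leaf, lines 3, 6, and 7 do nothing.}
\label{fig}
\end{figure}

\subsection{Analysis}

\paragraph{Correctness.}
A call $\op{advance}(v,o,p)$ is \emph{legal} if $v$ is in order,
$q_v=\wrap(o,X_v)$, and $p$ is a vertex of $X_v\cup\{p\}$.

\begin{lemma}\label{lem:advance}
A legal call makes only legal calls, leaves $v$ in order, and replaces $q_v$ by
$\max\{q_v,\wrap(p,X_v)\}$. It returns a point $r\in\{o,p\}$ for which the new
$q_v$ equals $\wrap(r,X_v)$. It gets past line~2 only if $q_v$ increases.
\end{lemma}

\begin{proof}
We use induction on the height of $v$. By (\ref{eq:window}), line~1 sets $q=q_v$.
It also sets $q'=\wrap(q,X_v)$. Indeed, if that point is finite and $v$ is not a
leaf, it lies in the range of a child $c$, and so equals
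$\wrap(q,X_c)=q_c\in W_c\subseteq U_v$.

Let $y=\wrap(p,X_v)$. By Lemma~\ref{lem:geo}(a), the call returns in line~2
exactly when $y\le q$, as required. So assume that $q<y$. The calls in line~3 are
legal, because $v$ was in order. If $y=\infty$, then $z=\infty$ and we are done.
Otherwise $y$ is a vertex of $X_v\cup\{p\}$ to the right of both $p$ and $q$.

We claim that $y\in U_v$ after line~3. For a leaf this is trivial. Otherwise let
$c$ be a child with $y\in X_c$. Then $\wrap(p,X_c)=y$ by (\ref{eq:window}), and
$\wrap(q,X_c)\le y$ by Lemma~\ref{lem:geo}(b). So line~3 makes $q_c=y$, and
$y\in W_c$. Hence line~4 sets $z=y$, and line~6 puts this point in $W_v$.

Each child $c$ now has $q_c=\wrap(r_c,X_c)$ with $r_c\in\{q,p\}$, and $z$ is a
vertex of $X_c\cup\{z\}$. So the calls in line~7 are legal.
Lemma~\ref{lem:geo}(b) gives $\wrap(r_c,X_c)\le\wrap(z,X_c)$. These calls
therefore end with $q_c=\wrap(z,X_c)$, and $v$ is in order.
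\end{proof}

By Lemma~\ref{lem:advance}, every iteration of \op{upper-hull} starts with the
root in order and with $q_{\rm root}=\wrap(o,X_{\rm root})$. By
(\ref{eq:window}), the point $p$ is the hull vertex that follows $o$. Hence the
upper hull is printed.

\paragraph{Time.}
Building the pile takes $O(b+|X_v|)$ time for each node $v$, which sums to
$O(2^Hb+N(H+1))=O(Nb)$.

Since $q_v$ only increases within $X_v\cup\{\infty\}$, at most $|X_v|$ calls at
$v$ get past line~2. The ranges at one height are disjoint, so there are at most
$N$ such calls per height, and each makes at most four further calls. The root is
called at most $N$ times. Thus at most $4N$ calls occur at each height $h$, and
each takes $O(b_h)$ time apart from its recursive calls. By (\ref{eq:sum}), the
total is $O(Nb)$.

\paragraph{Space.}
The pile takes $O(S)$ bits, so only the recursion stack remains. Stored plainly,
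it has $H+1$ frames of $O(\lg N)$ bits. If $b\le2^H$, then $S\ge2^H\ge\sqrt N$,
and this fits.

If $b>2^H$, we keep in full only the running call and the arguments of the call
at the root. A suspended call at $v$ keeps just
\begin{itemize}
\item the pointer that $v$ had when the call began,
\item the line and the child at which it is suspended, and
\item one bit for each value $r_c$ obtained so far, telling whether it is $q$
or $p$.
\end{itemize}
The return value is passed as such a bit. The stack now takes
$O((H+1)^2)=O(2^H)=O(S)$ bits.

Given its arguments $o$ and $p$, a suspended call at height $j$ can be restored
in $O(b_j)$ time. By (\ref{eq:window}), $q$ is obtained by applying $\wrap$ to
$o$ and the old window. If the call is in line~7, then $z$ is obtained from $p$
and the present window in the same way. The value $q'$ is no longer needed. This
also restores the two point arguments of the call it is waiting for, since they
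are among $p$, $q$, and $z$.

So, whenever control returns to a call at height $h$, we restore the calls one
after another from the root down to it, holding $O(1)$ points at a time. As
$b>2^H$, we have $b_j=b/2^j$ for all $j\le H$, and the time spent is
$O(\sum_{j\ge h}b/2^j)=O(b_h)$. This happens at most four times per call, so the
running time remains $O(Nb)$.

Since $b=O(N/S+\lg S)$, the proof of the last bound is complete.

\begin{theorem}\label{thm:hull}
For every $S\ge\lg N$, the vertices of the convex hull of $N$ planar points in a
read-only array can be printed in clockwise order in $O(N^2/S+N\lg S)$ time using
$O(S)$ bits.
\end{theorem}

\section{Concluding Remarks}

\subsection{Summary}
Both algorithms use the same $4\cdot2^H$-bit pile and the same sum
(\ref{eq:sum}). In both, an element is recovered from an approximate pointer
because it is the best element of its window, judged from a point of reference.
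For sorting, the reference is the latest output. For convex hulls, it is the
current point of the parent.

\subsection{Open Problems}
Our bound for convex hulls concerns the whole computation; a single call of
\op{advance} may move many current points. Can the pile be maintained so that,
after it has been built, each hull vertex is printed within $O(N/S+\lg S)$
worst-case time of the previous one?

\end{document}
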